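\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\Hz}{\mathbf{H}^1_0}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Symmetry for cooperative systems without eigenvalues]
{Symmetry for cooperative elliptic systems: a short proof without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damascelli and Pacella on the foliated
Schwarz symmetry of solutions with Morse index at most $N$ of fully coupled
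elliptic systems in a ball or an annulus of $\R^N$. The proof works directly
with the quadratic form of the linearized system and uses no eigenvalues or
eigenfunctions. It requires convexity of the nonlinearity only between ordered
points, and no splitting assumption.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the result}}

This note concerns the Dirichlet problem
\begin{equation}\label{prob}
\begin{cases}
-\Delta U=F(|x|,U) & \text{in }\Om,\\
U=0 & \text{on }\de\Om,
\end{cases}
\end{equation}
for $U=(u_1,\dots,u_m)$, $m\ge1$. Throughout, $\Om\subset\R^N$, $N\ge2$, is a
ball or an annulus with center $0$, and
$F=(f_1,\dots,f_m)\in C^1([0,\infty)\times\R^m;\R^m)$. We write $J_F(r,S)$ for
the Jacobian matrix of $F$ with respect to $S=(s_1,\dots,s_m)$. Inequalities
(strict or not), minima and positive parts of vectors are taken in every
component.

Moving planes give the radial symmetry of positive solutions in a ball when $F$
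is cooperative and nonincreasing in $|x|$ (\cite{GNN}, \cite{T}). In an annulus,
or for solutions that change sign, radial symmetry may fail, but convexity and a
bound on the Morse index still force an axial symmetry. This was shown for one
equation in \cite{P}, \cite{PW}, \cite{GPW}, and for systems by Damascelli and
Pacella \cite{DP1}. Their theorem was carried over to unbounded domains in
\cite{DGP}. A later version \cite{DP2} treats arbitrary convex $f_i$, with a
weaker coupling assumption and in more general domains. Our aim is a simpler
proof of the main theorem of \cite{DP1}. We begin with the notions in its
statement.

\begin{definition}
A continuous map $U:\Om\to\R^m$ is \emph{foliated Schwarz symmetric} with
respect to $p\in S^{N-1}$ if all its components are functions of $|x|$ and of
the angle $\theta\in[0,\pi]$ between $x$ and $p$, nonincreasing in $\theta$.
\end{definition}

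\begin{definition}
For a solution $U$ of \eqref{prob} put $A(x)=(a_{ij}(x))=J_F(|x|,U(x))$ and
\begin{equation}\label{Q}
Q(\Psi)=\int_\Om\big(|\nabla\Psi|^2-A\Psi\cdot\Psi\big)\,dx .
\end{equation}
The \emph{Morse index} $\mu(U)$ is the index of $Q$, that is, the largest
dimension of a subspace of $C^1_c(\Om;\R^m)$ on which $Q$ is negative definite.
\end{definition}

\begin{definition}
Let $D\subseteq\Om$ be open. A continuous matrix function $M=(m_{ij})$ is
\emph{cooperative} in $D$ if $m_{ij}\ge0$ there for $i\ne j$. It is \emph{fully
coupled} in $D$ if, in addition, every partition of $\{1,\dots,m\}$ into two
nonempty sets $I,J$ admits $i\in I$ and $j\in J$ with $m_{ij}\not\equiv0$ in
$D$. The system \eqref{prob} is \emph{fully coupled along $U$} in $D$ if
$J_F(|x|,S)$ is cooperative in $D$ for every $S\in\R^m$ and $A$ is fully coupled
in $D$.
\end{definition}

For $e\in S^{N-1}$ we call the connected open set
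$\Om(e)=\{x\in\Om: x\cdot e>0\}$ a \emph{cap}.

\begin{theorem}\label{main}
Let $U\in C^2(\overline\Om;\R^m)$ solve \eqref{prob}, with $\mu(U)\le N$.
Suppose that
\begin{itemize}
\item[i)] \eqref{prob} is fully coupled along $U$ in every cap;
\item[ii)] for $x\in\Om$ and $S,T\in\R^m$ with $S\ge T$ or $S\le T$,
\begin{equation}\label{conv}
F(|x|,S)-F(|x|,T)\le J_F(|x|,S)(S-T).
\end{equation}
\end{itemize}
Then $U$ is foliated Schwarz symmetric. If $U$ is not radial, every component
is strictly decreasing in $\theta$, and $p$ is the direction of the nonzero
vector $\int_\Om x\,u_1(x)\,dx$.
\end{theorem}

\begin{remark}\label{contains}
This contains \cite[Theorem 1.1]{DP1}. There one assumes i), that each
$\de f_i/\de s_j$ is nondecreasing in each $s_k$, and that $f_i$ splits as
$\sum_{k\ne i}g_{ik}(|x|,s_i,s_k)$. The monotonicity alone gives \eqref{conv}.
Indeed, omitting $|x|$, the right side of \eqref{conv} minus the left side is
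\[
\int_0^1\big[J_F(S)-J_F(T+t(S-T))\big](S-T)\,dt ,
\]
and the entries of both factors are nonnegative if $S\ge T$ and nonpositive if
$S\le T$. Of course \eqref{conv} also holds if each $f_i$ is convex in $S$.
\end{remark}

We now describe the argument and its relation to earlier ones. The proof in
\cite{DP1} develops the spectral theory of the symmetrized linearization, and
applies the Borsuk--Ulam theorem to the first eigenfunctions of the caps, which
must depend continuously on $e$. It then introduces a second linear system for
the difference between $U$ and its reflection, and rotates a hyperplane to a
position of symmetry. There it passes to the limit in the principal eigenvalue
of a nonselfadjoint operator, and it concludes by two criteria for foliated
Schwarz symmetry. The paper \cite{DP2} is set in the same spectral framework,
while \cite{DGP} avoids the principal eigenvalue but keeps the symmetric ones.

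Two devices make this machinery unnecessary. First, we find a cap on which
$Q\ge0$ by patching together finitely many arbitrary test functions, with
weights indexed by affine half-spaces (Proposition \ref{cap}). The patching
rests on the convexity inequality for gradients \cite[Theorem 7.8]{LL}, and the
indexing is taken from the proof of the ham sandwich theorem \cite{ST}. Second,
we identify the axis in advance, from the classical remark that a hyperplane of
symmetry contains the center of mass. One strict inequality between $U$ and a
reflection of $U$ then spreads by connectedness to a whole hemisphere of
directions, which is already the conclusion. No limiting position has to be
examined and no symmetry criterion is needed.

The remaining ideas come from earlier work, although we prove every step. Using
convexity to test $Q$ with reflection differences goes back to \cite{P}. The use
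of the Borsuk--Ulam theorem to select a cap, and of the angular derivative in a
symmetric cap, comes from \cite{PW} and \cite{GPW}. The passage to the symmetric
part of $A$ is from \cite{DP1}, whose Lemmas 3.4 and 3.5 state Lemma
\ref{refl}~a) and Proposition \ref{cap} under stronger hypotheses. Our
connectedness argument is a form of the rotating plane method of \cite{PW}, and
relies on the small measure principle as in \cite{BN}. That one strict
reflection inequality forces foliated Schwarz symmetry is known in related
settings (\cite{SW}, \cite{GJ}), where it is obtained from a geometric criterion
checked in two-dimensional planes.

Section 2 contains three facts about the quadratic form. Theorem \ref{main} is
proved in Section 3, and Section 4 adds an example and some comments.

\section{\textbf{Preliminaries on linear systems: maximum principles and stable
caps}}

Besides basic properties of Sobolev spaces, we use two classical theorems.
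\begin{itemize}
\item \emph{Strong maximum principle} \cite[Theorem 8.19]{GT}. If $D$ is a
bounded domain, $c\ge0$ is a constant, and $0\le v\in H^1(D)\cap C(D)$ satisfies
$-\Delta v+cv\ge0$ weakly, then $v\equiv0$ or $v>0$ in $D$.
\item \emph{Borsuk--Ulam theorem} \cite[Theorem 2.1.1]{M}. A continuous odd map
from $S^N$ to a real vector space of dimension at most $N$ has a zero.
\end{itemize}

In this section $A$ is any cooperative matrix function, continuous on
$\overline\Om$, and $Q$ is given by \eqref{Q}. Put $A^s=\frac12(A+A^t)$. Then
$Q(V)=B(V,V)$ for the symmetric bilinear form
\[
B(V,\Phi)=\int_\Om\big(\nabla V\cdot\nabla\Phi-A^sV\cdot\Phi\big)\,dx .
\]
For a domain $D\subseteq\Om$, the elements of $\Hz(D)=H^1_0(D;\R^m)$ are
extended by zero to $\Om$. We call $D$ \emph{stable} if $Q\ge0$ on
$C^1_c(D;\R^m)$, or equivalently on $\Hz(D)$.

\subsection{Maximum principles}
Both lemmas of this subsection are standard.

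\begin{lemma}\label{smp}
Let $M$ be bounded, continuous and fully coupled in a domain $D\subseteq\Om$.
If $V\in H^1(D;\R^m)$ is continuous, $V\ge0$, and $-\Delta V\ge MV$ weakly, then
$V\equiv0$ or $V>0$ in $D$.
\end{lemma}

\begin{proof}
Each component satisfies $-\Delta v_i+\|m_{ii}\|_\infty v_i\ge0$. So every index
belongs to $I=\{i:v_i\equiv0\}$ or to $J=\{j:v_j>0\text{ in }D\}$. For $i\in I$
the $i$-th inequality reads $0\ge\sum_{j\in J}m_{ij}v_j$, whence
$m_{ij}\equiv0$ for all $j\in J$. By full coupling, $I$ or $J$ is empty.
\end{proof}

\begin{lemma}\label{test}
Let $D\subseteq\Om$ be a domain and let $V\in\Hz(D)$ be continuous, with
$V\ge0$, $V\not\equiv0$ and $Q(V)\le0$.
\begin{itemize}
\item[a)] The set $\{V\ne0\}$ has measure at least $\delta$, where $\delta>0$
depends only on $\Om$ and $A$.
\item[b)] If $D$ is stable and $A$ is fully coupled in $D$, then $V>0$ in $D$.
\end{itemize}
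\end{lemma}

\begin{proof}
a) Fix $q>2$ with $H^1_0(\Om)\subset L^q(\Om)$. Sobolev's inequality,
$Q(V)\le0$ and H\"older's inequality give, in turn,
\[
\|V\|_q^2\le C\|\nabla V\|_2^2\le C'\|V\|_2^2
\le C'\,|\{V\ne0\}|^{1-2/q}\,\|V\|_q^2 .
\]
b) Here $V$ minimizes $Q$ on $\Hz(D)$, so $-\Delta V=A^sV$ weakly in $D$. Since
$A^s$ is fully coupled in $D$, Lemma \ref{smp} applies.
\end{proof}

\subsection{Existence of a stable cap}

\begin{proposition}\label{cap}
If $Q$ has index at most $N$, then some cap is stable.
\end{proposition}

\begin{proof}
Suppose not. Then each cap $\Om(e)$ contains the support of some
$\Psi\in C^1_c(\Om;\R^m)$ with $Q(\Psi)<0$, and the same $\Psi$ serves for all
directions near $e$. By compactness of $S^{N-1}$, finitely many such functions
$\Psi^1,\dots,\Psi^n$ serve for all caps.

For $\xi=(\xi_0,\xi')\in S^N\subset\R\times\R^N$ define the continuous weights
\[
t_k(\xi)=\min_{x\in\supp\Psi^k}(\xi_0+\xi'\cdot x)^+ ,\qquad k=1,\dots,n,
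\]
and, with $|\cdot|$ the Euclidean norm of $\R^n$, put
\[
V_\xi=(|y_1|,\dots,|y_m|),\qquad
y_i=\big(t_1(\xi)\psi^1_i,\dots,t_n(\xi)\psi^n_i\big).
\]
The function $V_\xi$ is Lipschitz, with compact support in
$\{x\in\Om:\xi_0+\xi'\cdot x>0\}$. We have $|\nabla|y_i||\le|\nabla y_i|$ a.e.
Also $a_{ij}|y_i||y_j|\ge a_{ij}\,y_i\cdot y_j$ for all $i,j$: this is an
equality if $i=j$, and otherwise $a_{ij}\ge0$. Therefore
\begin{equation}\label{patch}
Q(V_\xi)\le\int_\Om\Big(\sum_i|\nabla y_i|^2-\sum_{i,j}a_{ij}\,y_i\cdot y_j\Big)dx
=\sum_k t_k(\xi)^2\,Q(\Psi^k)\le0 .
\end{equation}
If $\xi_0\ge0$, the set $\{\xi_0+\xi'\cdot x>0\}$ contains a cap, so some
$t_k(\xi)$ is positive and $Q(V_\xi)<0$. As $V_\xi$ and $V_{-\xi}$ have disjoint
supports, $G_\xi=V_\xi-V_{-\xi}$ satisfies
\[
Q(G_\xi)=Q(V_\xi)+Q(V_{-\xi})<0\qquad\text{for every }\xi\in S^N .
\]

Let $Y\subset C_c^\infty(\Om;\R^m)$ be a subspace of largest dimension on which
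$Q$ is negative definite, so that $\dim Y\le N$. The linear functional
\[
Y\ni\Phi\longmapsto B(G_\xi,\Phi)=-\int_\Om G_\xi\cdot(\Delta\Phi+A^s\Phi)\,dx
\]
is odd and continuous in $\xi$. By the Borsuk--Ulam theorem it vanishes for some
$\xi$. For this $\xi$ we have $G_\xi\notin Y$, and $Q$ is negative definite on
$Y\oplus\R G_\xi$. Both facts persist when $G_\xi$ is replaced by a function in
$C_c^\infty(\Om;\R^m)$ close to it in $\Hz(\Om)$. This contradicts the choice
of $Y$.
\end{proof}

\section{\textbf{The semilinear system}}

Let $U$ satisfy the hypotheses of Theorem \ref{main}, and let
$A=J_F(|x|,U)$. For $e\in S^{N-1}$ put
\[
\sigma_e(x)=x-2(x\cdot e)e,\qquad W^e=U-U\circ\sigma_e,\qquad
V^e=(W^e)^+\chi_{\Om(e)} .
\]
The function $W^e=W^{-e}$ is odd under $\sigma_e$ and vanishes on $\de\Om(e)$.
In particular $V^e$ is continuous and belongs to $\Hz(\Om(e))$.

\subsection{Preliminary results on reflections}

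\begin{lemma}\label{refl}
For every $e\in S^{N-1}$:
\begin{itemize}
\item[a)] $Q(V^e)\le0$;
\item[b)] if $V^e\equiv0$, then $W^e\equiv0$ or $W^e<0$ in $\Om(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\Om(e)$ write $S=U(x)$ and $T=U(\sigma_e(x))$. Omitting $|x|$, we have
$-\Delta W^e(x)=F(S)-F(T)$.

a) Let $R=\min(S,T)=S-V^e(x)$. If $w_i^e(x)>0$, then $R$ and $T$ have the same
$i$-th component. Since $R\le T$, cooperativity gives $f_i(R)\le f_i(T)$. By
\eqref{conv} for the pair $S\ge R$,
\[
-\Delta w^e_i\le f_i(S)-f_i(R)\le(AV^e)_i\qquad\text{wherever }v_i^e>0 .
\]
Multiply by $v^e_i$, integrate by parts over $\Om(e)$ and sum over $i$.

b) Now $S\le T$, so \eqref{conv} gives $-\Delta W^e\le AW^e$ in $\Om(e)$. Apply
Lemma \ref{smp} to $-W^e$.
\end{proof}

\begin{lemma}\label{start}
If $U$ is not radial, then $W^\eta<0$ in $\Om(\eta)$ for some
$\eta\in S^{N-1}$.
\end{lemma}

\begin{proof}
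By Proposition \ref{cap} there is a stable cap $\Om(e)$. By Lemmas \ref{refl}
and \ref{test}~b), in this cap $W^e>0$, or $W^e<0$, or $W^e\equiv0$. In the
first two cases take $\eta=-e$ and $\eta=e$ respectively.

There remains the case $U=U\circ\sigma_e$. Choose $x_0\in\Om$ with
$U(x_0)\ne U(|x_0|e)$, and a unit vector $\eta\perp e$ such that $x_0$ lies in
the plane spanned by $\eta$ and $e$. Write
$x=\rho\cos\varphi\;\eta+\rho\sin\varphi\;e+x'$ with $x'\perp\eta,e$, and let
\[
Z=\de_\varphi U=(x\cdot\eta)\,\de_eU-(x\cdot e)\,\de_\eta U
\in C^1(\overline\Om;\R^m).
\]
Then $Z\not\equiv0$ by the choice of $x_0$. Moreover $Z$ vanishes on $\de\Om$
and is odd under $\sigma_e$, so it vanishes on $\de\Om(e)$. Replacing $\eta$ by
$-\eta$ changes the sign of $Z$, so we may assume that $V=Z^+\chi_{\Om(e)}$ is
not identically zero.

Since $\de_\varphi$ commutes with $\Delta$ and annihilates $|x|$, we have
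$-\Delta Z=AZ$ weakly. Testing with $V$ and using cooperativity,
\begin{equation}\label{ang}
\int_\Om|\nabla V|^2\,dx=\int_\Om AZ\cdot V\,dx\le\int_\Om AV\cdot V\,dx .
\end{equation}
Hence $Z>0$ in $\Om(e)$, by Lemma \ref{test}~b). In other words, $U$ is strictly
increasing in $\varphi\in[0,\pi]$ when $\rho>0$.

A point $x\in\Om(\eta)$ with $x\cdot e\ge0$ has $\rho>0$ and
$\varphi\in[0,\pi/2)$, and $\sigma_\eta$ changes $\varphi$ into $\pi-\varphi$.
Thus $W^\eta(x)<0$. As $W^\eta$ is even under $\sigma_e$, this holds in all of
$\Om(\eta)$.
\end{proof}

\subsection{Proof of the symmetry theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $U$ is not radial. By Lemma \ref{start}, the set
\[
P=\{e\in S^{N-1}: W^e<0\text{ in }\Om(e)\}
\]
is not empty. Put $b=\int_\Om x\,u_1(x)\,dx$ and
$H=\{e\in S^{N-1}: b\cdot e<0\}$. Reflecting $\Om(-e)$ onto $\Om(e)$ gives
\[
b\cdot e=\int_{\Om(e)}(x\cdot e)\,w^e_1(x)\,dx\qquad\text{for all }e\in S^{N-1}.
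\]
Hence $P\subseteq H$, so $b\ne0$ and $H$ is an open hemisphere. The same identity
shows that $W^e\not\equiv0$ for $e\in H$. By Lemma \ref{refl}~b), therefore,
\[
P=\{e\in H: V^e\equiv0\}.
\]
This set is closed in $H$, because $V^e(x)$ is continuous in $e$ for each $x$.

It is also open. Let $e_k\to e\in P$, and let $x\in\Om$ with $x\cdot e\ne0$. For
large $k$ we have $x\notin\Om(e_k)$ if $x\cdot e<0$, and $W^{e_k}(x)<0$ if
$x\cdot e>0$. In both cases $V^{e_k}(x)=0$. By dominated convergence
$|\{V^{e_k}\ne0\}|\to0$, and Lemmas \ref{refl}~a) and \ref{test}~a) give
$V^{e_k}\equiv0$ for large $k$. Since $H$ is connected, $P=H$.

Finally, put $p=b/|b|$ and take distinct $x,y\in\Om$ with $|x|=|y|$. For
$e=(x-y)/|x-y|$ we have $x\in\Om(e)$ and $\sigma_e(x)=y$. If $x\cdot p<y\cdot p$,
then $e\in H=P$, so $U(x)<U(y)$. If $x\cdot p=y\cdot p$, then $e\in\overline H$,
so $U(x)\le U(y)$ by continuity, and exchanging $x$ and $y$ gives equality. Thus
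$U$ depends only on $|x|$ and $\theta$, and is strictly decreasing in $\theta$.
\end{proof}

\section{\textbf{An example and comments}}

Let $h(s)=\log(1+\exp s)$, let $c_1,\dots,c_m$ be positive $C^1$ functions, and
put
\[
f_i(r,S)=c_i(r)\,h(s_1)\cdots h(s_m),\qquad m\ge3 .
\]
All first and second derivatives of $f_i$ in $S$ are positive. So i) holds along
every solution, and ii) holds by Remark \ref{contains}. On the other hand $f_i$
does not split as required in \cite{DP1}, because
$\de_{s_1}\de_{s_2}\de_{s_3}f_i>0$. Nor is it convex as required in \cite{DP2},
because $hh''<(h')^2$. Conversely, Theorem \ref{main} does not contain
\cite[Theorem 1.1]{DP2}, which for convex $f_i$ asks for full coupling only in
$\Om$.

The Morse index enters only through Proposition \ref{cap}, so the conclusion of
Theorem \ref{main} holds whenever i) and ii) hold and one cap is stable. That
proposition needs cooperativity but not full coupling, and its bound is sharp.
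To see this, let $m=1$, let $\Om$ be a ball, and let $A$ be a constant slightly
above the second Dirichlet eigenvalue of $-\Delta$. This eigenvalue has
multiplicity $N$ and is the first eigenvalue of a half-ball. Hence $Q$ has index
$N+1$ and no cap is stable.

The radial symmetry of solutions with $\mu(U)=0$ along which the system is fully
coupled in $\Om$ \cite[Theorem 1.2]{DP1} also follows without eigenvalues, and
without ii). For any angular derivative $Z$, the computation \eqref{ang} with
$V=Z^+$ gives $Q(Z^+)\le0$. By Lemma \ref{test}~b) with $D=\Om$, either $Z\le0$
or $Z>0$ in $\Om$. Since $Z$ has mean zero on each orbit of the rotation,
$Z\equiv0$.

\end{document}
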